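\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Data Assimilation with an Inexact Viscosity]{A Short Proof of the Viscosity Error Estimates for Continuous Data Assimilation of the 2D Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous Data Assimilation, Navier-Stokes Equations, Viscosity, Sensitivity Analysis}

\begin{document}

\begin{abstract}
Carlson, Hudson, and Larios showed that if the Azouani-Olson-Titi algorithm for the periodic 2D Navier-Stokes equations is run with the wrong viscosity, then its $L^2$ and $H^1$ errors decay exponentially to a level proportional to the error in the viscosity. We give a short proof under the same hypotheses. The $H^1$ argument needs no nonlinear logarithmic inequality, no pointwise $H^2$ bound on the true flow, and no uniform Gr\"onwall lemma. It applies to time-dependent forces and lowers the required relaxation parameter from order $G\log G$ to order $G\sqrt{\log G}$, where $G$ is the Grashof number. We also derive their sensitivity theorems from one linear estimate, without compactness and with a rate of convergence.
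\end{abstract}

\maketitle

\section{Introduction}

A simulation of a real flow starts with two handicaps: the state is only partly observed, and the coefficients are only approximately known. The algorithm of Azouani, Olson, and Titi (AOT) \cite{AOT} deals with the first. Given coarse observations $I_h(u)$ of a solution of $du/dt=\mathcal F(u)$, one solves
\[
\frac{dv}{dt}=\mathcal F(v)+\mu\big(I_h(u)-I_h(v)\big)
\]
from arbitrary initial data. Carlson, Hudson, and Larios \cite{CHL} studied the second for the 2D Navier-Stokes equations, where $u$ has viscosity $\nu_1$ and $v$ is computed with a guess $\nu_2$. Their main result \cite[Theorems 3.1 and 3.2]{CHL} says that $v-u$ decays exponentially, in $L^2$ and in $H^1$, until it is of size $|\nu_1-\nu_2|$. This estimate motivates their method for recovering $\nu_1$.

The $L^2$ part requires $\mu$ of order $G^2$, where $G$ is the Grashof number. The $H^1$ part is harder, because it requires $\mu$ only of order $G\log G$. Its proof in \cite{CHL}, following \cite{AOT}, uses four tools in turn. The Brezis-Gallouet inequality \cite{BG} introduces a logarithm that depends on the error. A minimization lemma exchanges it for a logarithm of the $H^2$ norm of $u$. A pointwise bound of Dascaliuc, Foias, and Jolly \cite{DFJ}, for time-independent forces, exchanges that for $\log G$. Finally, a generalized uniform Gr\"onwall lemma \cite{JT} integrates the result.

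We use none of these four tools. Viscosity and feedback together dissipate the error $w$ at the rate $\nu_2\|\Delta w\|_{L^2}^2+\mu\|\nabla w\|_{L^2}^2$. By the Cauchy-Schwarz inequality in Fourier space, this quantity controls $\|w\|_{L^\infty}^2$, with a constant that depends only on $\mu$ and $\nu_2$. The logarithm is thus a fixed number from the start. The differential inequality for $\|\nabla w\|_{L^2}^2$ is linear, and the enstrophy balance of $u$ suffices to integrate it.

The energy method, the treatment of $I_h$, and the cancellation in the nonlinear term are those of \cite{AOT,CHL}. Our $L^2$ argument is a routine shortening of theirs. Lemma \ref{lem:sup} is a linear form of the estimate behind \cite{BG}, and its lattice sum is analyzed sharply by Bartuccelli, Deane, and Zelik \cite{BDZ}. Our contribution is to apply it with the weights supplied by the algorithm, and to show that this reaches the whole parameter range of \cite{CHL}.

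Later work on an inexact viscosity includes that of Martinez \cite{M}, Biswas and Hudson \cite{BH}, and Martinez, Strikwerda, and Wan \cite{MSW}. These papers treat observations of Fourier modes and are aimed at identifying $\nu_1$. The $H^2$ error bound of \cite{M}, for example, assumes a smoother force and a much larger $\mu$. The sensitivity theorems of \cite{CHL} were developed further by Carlson and Larios \cite{CL}, in both papers by compactness. We prove them instead by the argument familiar from ordinary differential equations: the difference quotients are Cauchy.

Section \ref{sec:pre} fixes the setting and proves two short lemmas. Section \ref{sec:error} proves the error estimates and then checks that they contain those of \cite{CHL}, whose printed statements need a few corrections. Section \ref{sec:sens}, which is independent of the error estimates, treats sensitivity. All numbered references to \cite{CHL} are to the arXiv version of December 2018.

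\section{Preliminaries}\label{sec:pre}

Let $H$ and $V$ be the spaces of mean-zero, divergence-free vector fields on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ of class $L^2$ and $H^1$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and $\|\varphi\|=|\nabla\varphi|$ for the norm of $V$. Let $P_\sigma$ be the orthogonal projection onto $H$, let $A=-\Delta$ with domain $\mathcal D(A)=V\cap H^2$, and let $B(\varphi,\psi)=P_\sigma(\varphi\cdot\nabla\psi)$. The first eigenvalue of $A$ is $\lambda_1=4\pi^2$.

We use the following standard facts \cite{CF,T}. For $\varphi,\psi\in\mathcal D(A)$ and $j=0,1$,
\begin{gather}
(B(\varphi,\varphi),A^j\varphi)=0,\label{orth}\\
|(B(\varphi,\varphi),\psi)|=|(B(\varphi,\psi),\varphi)|\le c\,|\varphi|\,\|\varphi\|\,\|\psi\|.\label{lady}
\end{gather}
Here \eqref{lady} follows from Ladyzhenskaya's inequality, and $c$ is an absolute constant. Replacing $\varphi$ by $\varphi+\varepsilon\psi$ in \eqref{orth} and collecting the terms linear in $\varepsilon$ gives
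\begin{equation}\label{polar}
(B(\psi,\varphi)+B(\varphi,\psi),A^j\varphi)=-(B(\varphi,\varphi),A^j\psi).
\end{equation}

Let $f\in L^\infty(0,\infty;H)$ and $\mu,\nu_1,\nu_2>0$; in the notation of \cite{CHL}, $\nu_i=\mathrm{Re}_i^{-1}$. The true flow and the assimilated flow satisfy
\begin{align}
u_t+\nu_1Au+B(u,u)&=f, & u(0)&=u_0,\label{nse}\\
v_t+\nu_2Av+B(v,v)&=f+\mu P_\sigma I_h(u-v), & v(0)&=v_0.\label{aot}
\end{align}
We always assume that $I_h:V\to L^2$ is linear and that
\begin{equation}\label{interp}
|\varphi-I_h\varphi|^2\le c_0h^2\|\varphi\|^2\quad(\varphi\in V),\qquad \mu c_0h^2\le\nu_2 .
\end{equation}
These are the conditions under which \eqref{aot} is posed in \cite{AOT,CHL}. For $u_0,v_0\in V$, both equations have unique strong solutions \cite{AOT}. That is, for every $T>0$ the solutions belong to
\[
X=\{z\in C([0,T];V)\cap L^2(0,T;\mathcal D(A)):\ z_t\in L^2(0,T;H)\}.
\]
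For data in $H$, weak solutions are strong for $t>0$, since each solves the 2D Navier-Stokes equations with a force in $L^2(0,T;H)$ \cite{T}. This justifies the computations below.

We set
\[
G=\frac{1}{\nu_1^2\lambda_1}\limsup_{t\to\infty}|f(t)|,\qquad F=\nu_1\lambda_1G,\qquad \tau=\frac1{\nu_1\lambda_1},\qquad \delta=|\nu_1-\nu_2|.
\]
We assume $G>0$, as \cite{CHL} does tacitly. If the Grashof number vanishes, any positive number may serve as $G$.

\begin{lemma}\label{lem:u}
If $t_0$ is large enough, then for all $t\ge s\ge t_0$,
\[
\|u(s)\|^2\le\frac{13}{12}\,\frac{F^2}{\lambda_1},\qquad \int_s^t|Au|^2\le\frac{13}{12}\,F^2\,(t-s+\tau).
\]
\end{lemma}

\begin{proof}
Testing \eqref{nse} with $Au$ and using \eqref{orth} gives $\frac{d}{dt}\|u\|^2+\nu_1|Au|^2\le|f|^2/\nu_1$. Since $|Au|^2\ge\lambda_1\|u\|^2$, we have $\limsup_{t\to\infty}\|u\|^2\le F^2/\lambda_1$. Choose $t_0$ so that the first bound and $|f|^2\le\frac{13}{12}\nu_1^2F^2$ hold from then on. Integrating over $[s,t]$ gives the second bound.
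\end{proof}

\begin{lemma}\label{lem:sup}
Let $m=\mu/(\nu_2\lambda_1)$. For all $\varphi\in\mathcal D(A)$,
\[
\|\varphi\|_{L^\infty}^2\le S\,\big(\nu_2|A\varphi|^2+\mu\|\varphi\|^2\big),\qquad S=\frac{12\log(1+m)}{\lambda_1\mu}.
\]
\end{lemma}

\begin{proof}
We have $\|\varphi\|_{L^\infty}\le\sum_{k\ne0}|\widehat\varphi_k|$, and the quantity in parentheses equals
\[
\nu_2\lambda_1^2\sum_{k\ne0}|k|^2(|k|^2+m)|\widehat\varphi_k|^2 .
\]
There are $8n$ points $k\in\mathbb Z^2$ with $\max(|k_1|,|k_2|)=n$, so
\[
\sum_{k\ne0}\frac1{|k|^2(|k|^2+m)}\le\sum_{n\ge1}\frac8{n(n^2+m)}\le\frac8{1+m}+\frac{4\log(1+m)}m\le\frac{12\log(1+m)}m .
\]
In the middle step the terms with $n\ge2$ were compared with an integral. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Error Due to an Inexact Viscosity}\label{sec:error}

Let $u$ and $v$ solve \eqref{nse} and \eqref{aot} with $u_0,v_0\in H$, and let $t_0$ be as in Lemma \ref{lem:u}. The error $w=v-u$ satisfies
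\[
w_t+\nu_2Aw+\mu w=\mu P_\sigma(w-I_hw)-B(u,w)-B(w,u)-B(w,w)+(\nu_1-\nu_2)Au .
\]
Test this with $A^jw$ for $j=0,1$, and put
\[
D_0^2=\nu_2\|w\|^2+\mu|w|^2,\qquad D_1^2=\nu_2|Aw|^2+\mu\|w\|^2 .
\]
By \eqref{interp}, the first term on the right contributes at most $\sqrt{\mu\nu_2}\,\|w\|\,|A^jw|\le\frac12D_j^2$. Using \eqref{orth} and \eqref{polar} for the nonlinear terms, we obtain
\begin{equation}\label{energy}
\frac{d}{dt}|A^{j/2}w|^2+D_j^2\le2(B(w,w),A^ju)+2\delta\,|(Au,A^jw)| .
\end{equation}
Both theorems follow from this inequality. We begin with $j=0$.

\begin{theorem}\label{thm:L2}
Suppose that $\mu\ge20\pi^2c^2\nu_1^2G^2/\nu_2$, with $c$ as in \eqref{lady}. Then for all $t\ge t_0$,
\[
|w(t)|^2\le|w(t_0)|^2e^{-\mu(t-t_0)/2}+\frac{5F^2}{\lambda_1\mu}\,\frac{\delta^2}{\nu_2}.
\]
In particular, $\limsup_{t\to\infty}|v(t)-u(t)|\le|\nu_1-\nu_2|/c$.
\end{theorem}

\begin{proof}
By \eqref{lady}, the right side of \eqref{energy} is at most
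\[
2(c|w|+\delta)\|u\|\,\|w\|\le\nu_2\|w\|^2+\frac{2\|u\|^2}{\nu_2}\big(c^2|w|^2+\delta^2\big).
\]
Lemma \ref{lem:u} and the hypothesis give $2\|u\|^2/\nu_2\le5F^2/(2\lambda_1\nu_2)\le\mu/(2c^2)$ for $t\ge t_0$. Hence $\frac{d}{dt}|w|^2+\frac\mu2|w|^2\le5F^2\delta^2/(2\lambda_1\nu_2)$, and we integrate.
\end{proof}

We now turn to $j=1$. In \cite{AOT,CHL}, the constant $c$ in the next hypothesis is an unspecified, sufficiently large absolute constant. Here any $c\ge1$ will do.

\begin{theorem}\label{thm:H1}
Let $c\ge1$, and suppose that
\[
\mu\ge12\pi^2\nu_1JG,\qquad J=2c\log\frac{2c^{3/2}\nu_1}{\nu_2}+4c\log(1+G).
\]
Put $K=F^2\log(1+m)/\mu$, with $m$ as in Lemma \ref{lem:sup}. Then $K\tau\le G/3$, and for all $t\ge t_0$,
\begin{equation}\label{H1}
\|w(t)\|^2\le e^{K\tau}\left[\|w(t_0)\|^2e^{-4\mu(t-t_0)/9}+F^2\Big(7\tau+\frac{15}\mu\Big)\frac{\delta^2}{\nu_2}\right].
\end{equation}
In particular, $\limsup_{t\to\infty}\|v(t)-u(t)\|\le e^{G/6}F\,(7\tau+15/\mu)^{1/2}\,\nu_2^{-1/2}\,|\nu_1-\nu_2|$.
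\end{theorem}

\begin{proof}
We first simplify the hypothesis. Put $M=\mu+\nu_2\lambda_1$, $q=F/(\nu_2\lambda_1)$, and $\xi=\mu/(3F)$, so that the hypothesis reads $\xi\ge J$. Since $c\ge1$ and $(1+G)^2\ge4G$, it implies $8q\le e^{\xi/2}$. Therefore $m=3q\xi\le\xi e^{\xi/2}\le e^\xi-1$, which gives $K\le F/3$, that is, $K\tau\le G/3$. Also $\xi/2\ge\log(8q)\ge1-1/(8q)$, which gives $\mu\ge6F-\frac34\nu_2\lambda_1$. Hence
\begin{equation}\label{cond}
K\le M/18 .
\end{equation}

Now let $y=\|w\|^2$. By \eqref{energy}, Lemma \ref{lem:sup}, and Young's inequality,
\begin{align*}
y'+D_1^2&\le2\big(\|w\|_{L^\infty}\|w\|+\delta|Aw|\big)|Au|\\
&\le2D_1\Big(\sqrt{Sy}+\frac{\delta}{\sqrt{\nu_2}}\Big)|Au|
\le\frac12D_1^2+\Big(3Sy+\frac{6\delta^2}{\nu_2}\Big)|Au|^2 .
\end{align*}
Since $D_1^2\ge My$, this yields the linear inequality
\[
y'+\alpha y\le\frac{6\delta^2}{\nu_2}|Au|^2,\qquad\alpha=\frac M2-3S|Au|^2 .
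\]
We have $3S\cdot\frac{13}{12}F^2=39K/\lambda_1\le K$. So, with $r=4\mu/9$, Lemma \ref{lem:u} and \eqref{cond} give $\int_s^t\alpha\ge r(t-s)-K\tau$ for $t\ge s\ge t_0$. Using the integrating factor,
\[
y(t)\le e^{K\tau}\left[y(t_0)e^{-r(t-t_0)}+\frac{6\delta^2}{\nu_2}\int_{t_0}^te^{-r(t-s)}|Au(s)|^2\,ds\right].
\]
By Fubini's theorem and Lemma \ref{lem:u}, the last integral is
\[
\int_0^\infty re^{-r\eta}\int_{\max(t_0,\,t-\eta)}^t|Au(s)|^2\,ds\,d\eta\le\frac{13}{12}F^2\Big(\tau+\frac1r\Big).
\]
This proves \eqref{H1}.
\end{proof}

\begin{remark}
The proof of \eqref{H1} used the lower bound on $\mu$ only through \eqref{cond}. For a fixed ratio $\nu_1/\nu_2$ and large $G$, that condition already holds when $\mu$ is a suitable constant multiple of $\nu_1G\sqrt{\log G}$.
\end{remark}

\subsection{Comparison with the Original Statements}

The proofs are complete, and this subsection only checks that nothing has been lost. Our lower bounds on $\mu$ are those of \cite[Theorems 3.1 and 3.2]{CHL}. With the corrections in Remark \ref{rem:corr}, the conclusions there take the following form for a window length $T\ge\tau$:
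\begin{equation}\label{old}
y(t)\le\Gamma'\left[y(t_0)e^{-\gamma(t-t_0)/(2T)}+\frac{b}{1-e^{-\gamma/2}}\,\frac{\delta^2}{\nu_2}\right],\qquad\gamma>0,\quad\Gamma'\ge e^{1+\gamma/2}.
\end{equation}

In the $L^2$ case, $y=|w|^2$, $b=2F^2(\tau+T)/\lambda_1$, and $\gamma\le\mu T$. The rate in \eqref{old} is then at most $\mu/2$, and the coefficient of $\delta^2/\nu_2$ is at least $2eb/(\mu T)\ge4eF^2/(\lambda_1\mu)$. So Theorem \ref{thm:L2} implies \eqref{old}.

In the $H^1$ case, $y=\|w\|^2$, $b=4F^2(\tau+T)$, and
\[
\gamma=\frac12\liminf_{t\to\infty}\int_t^{t+T}\Big(\mu-\frac{J^2}\mu|Au|^2\Big).
\]
Put $g=\gamma/2$. Then $g\le\mu T/4$, so the rate in \eqref{old} is at most $\mu/4$. If $J\ge1$, then $\mu\ge3JF$ and Lemma \ref{lem:u} give $g\ge\mu T/6\ge G/2\ge K\tau$. If $J<1$, then $K\tau\le\nu_1G^2/\nu_2\le\frac12e^{J/(2c)}<1$. In both cases $\Gamma'\ge e^{K\tau}e^{\min(1,g)}$. Since $1-e^{-g}\le\min(1,g)$,
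\[
\frac{\Gamma'b}{1-e^{-g}}\ge e^{K\tau}b\Big(1+\frac1g\Big)\ge e^{K\tau}F^2\Big(8\tau+\frac{16}\mu\Big).
\]
So Theorem \ref{thm:H1} implies \eqref{old}.

\begin{remark}\label{rem:corr}
Three slips in the statements of \cite{CHL} are corrected by its own proofs. The estimates start at $t_0$. The bounds on the unsquared errors should contain $\sqrt C$ in place of $C$. In Theorem 3.2, the expression for $T$ is inverted, and $C$ is computed for $T=\tau$.

Two further corrections are forced by examples. In both, take the steady shear flow $u=(U\sin2\pi x_2,0)$ with $f=\nu_1\lambda_1u$, and recall that $B$ vanishes on parallel shear flows.

(i) The printed constants have $e^{\gamma/2}/(e-1)$ where \eqref{old} has $e^{\gamma/2}/(e^{\gamma/2}-1)$. For $\gamma\ge2$, \eqref{old} implies the printed form. For small $\gamma$ the printed form can fail. Take $I_h=\mathrm{Id}$, $\mu=\nu_2\lambda_1$, $T=2\tau$, and $G$ small enough. Then a multiple of $u$ solves \eqref{aot}, with $|w|^2=\nu_1^2G^2\delta^2/(4\nu_2^2)$. The printed limiting bound is $O(\nu_1G^2\delta^2/\nu_2)$, which is smaller as $\nu_2/\nu_1\to0$.

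(ii) The condition $\mu c_0h^2\le\nu_2$ appears in \cite[Theorems 2.4 and 3.2]{CHL}. It is not repeated in Theorem 3.1 there, although the proof relies on such a bound. The separate bound on $h$ in that theorem, which we do not need, cannot replace it. Let $\psi=(\sin2\pi nx_2,0)$ have eigenvalue $\lambda\ge4/(c_0h^2)$, let $Q$ be the orthogonal projection onto $\psi$, and let $I_h=\mathrm{Id}-2Q$. The first inequality in \eqref{interp} holds. For $\nu_2=\nu_1$, however, $v=u+e^{(\mu-\nu_1\lambda)t}\psi$ solves \eqref{aot}, and it diverges when $\mu>\nu_1\lambda$.
\end{remark}

\section{Sensitivity}\label{sec:sens}

Fix $T>0$, $u_0,v_0\in V$, and $\mu\ge0$ with $2\mu c_0h^2\le\nu_1$. For $a\in[\nu_1/2,2\nu_1]$, let $u_a$ and $v_a$ solve \eqref{nse} and \eqref{aot} with both viscosities equal to $a$. Write $u$ and $v$ for the case $a=\nu_1$. The sensitivity equations are
\begin{align}
\tilde u_t+\nu_1A\tilde u+B(u,\tilde u)+B(\tilde u,u)&=-Au, & \tilde u(0)&=0,\label{su}\\
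\tilde v_t+\nu_1A\tilde v+B(v,\tilde v)+B(\tilde v,v)&=-Av+\mu P_\sigma I_h(\tilde u-\tilde v), & \tilde v(0)&=0.\label{sv}
\end{align}
Let $Y=L^2(0,T;H)$, and give $X$ the complete norm defined by
\[
\|z\|_X^2=\sup_{[0,T]}\|z\|^2+\|Az\|_Y^2+\|z_t\|_Y^2 .
\]
Below, $C$ denotes constants independent of $a$. The next result contains \cite[Theorems 4.7--4.9]{CHL}, which give convergence along subsequences in $L^2(0,T;H)$ or $L^2(0,T;V)$.

\begin{theorem}
Equations \eqref{su} and \eqref{sv} have unique solutions $\tilde u,\tilde v\in X$, and for $a\ne\nu_1$,
\[
\Big\|\frac{u_a-u}{a-\nu_1}-\tilde u\Big\|_X+\Big\|\frac{v_a-v}{a-\nu_1}-\tilde v\Big\|_X\le C|a-\nu_1| .
\]
Moreover, $\tilde u$ is the only weak solution of \eqref{su} in $L^\infty(0,T;H)\cap L^2(0,T;V)$.
\end{theorem}

\begin{proof}
By \eqref{interp} and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$,
\begin{equation}\label{crude}
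|I_hz|\le C\|z\|,\qquad|B(p,z)|+|B(z,p)|\le C|Ap|\,\|z\| .
\end{equation}
Test the equations for $u_a$ and $v_a$ with $Au_a$ and $Av_a$. Then \eqref{orth} and Gr\"onwall's inequality bound both solutions in $L^\infty(0,T;V)\cap L^2(0,T;\mathcal D(A))$, uniformly in $a$. Define the bounded operator $L_a:X\to Y$ by
\[
L_az=z_t+aAz+B(v_a,z)+B(z,v)+\mu P_\sigma I_hz .
\]
By \eqref{crude},
\[
|z_t|^2+a\frac{d}{dt}\|z\|^2+a^2|Az|^2=|z_t+aAz|^2\le2|L_az|^2+C\big(1+|Av_a|^2+|Av|^2\big)\|z\|^2 .
\]
Gr\"onwall's inequality therefore gives
\begin{equation}\label{lin}
\|z\|_X\le C\|L_az\|_Y\qquad\text{for all }z\in X\text{ with }z(0)=0 .
\end{equation}

Let $e_a=(u_a-u)/(a-\nu_1)$, $d_a=(v_a-v)/(a-\nu_1)$, and $L=L_{\nu_1}$. Subtracting the equations for $v_a$ and $v$ gives
\begin{align*}
L_ad_a&=-Av+\mu P_\sigma I_he_a,\\
Ld_a&=-Av+\mu P_\sigma I_he_a-(a-\nu_1)\big(Ad_a+B(d_a,d_a)\big).
\end{align*}
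Suppose that $\mu e_a$ is bounded in $X$. The first identity and \eqref{lin} show that $d_a$ is bounded in $X$. The second identity, with \eqref{crude} and \eqref{lin}, then gives
\begin{equation}\label{cauchy}
\|d_a-d_{a'}\|_X\le C\big(\mu\|e_a-e_{a'}\|_X+|a-\nu_1|+|a'-\nu_1|\big).
\end{equation}
Apply this first with $\mu=0$ and $v_0=u_0$, so that $d_a=e_a$. It shows that $e_a$ is bounded and converges in $X$, at the stated rate, as $a\to\nu_1$. Apply it again with the given $\mu$ and $v_0$ to get the same for $d_a$. Passing to the limit in the second identity shows that the limits solve \eqref{su} and \eqref{sv}. Uniqueness in $X$ follows from \eqref{lin}.

Finally, let $z$ be the difference of two weak solutions of \eqref{su}. The equation gives $z_t\in L^2(0,T;V^*)$, so we may test with $z$. By \eqref{lady}, which extends to $V$ by density, $\frac{d}{dt}|z|^2\le\frac{c^2}{2\nu_1}\|u\|^2|z|^2$. Hence $z=0$.
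\end{proof}

\section{Conclusion}

The error estimates of \cite{CHL} follow from the energy inequality \eqref{energy}, the enstrophy balance, and one weighted Cauchy-Schwarz inequality. Because the weights come from the algorithm and not from the solution, no pointwise $H^2$ information about the true flow is needed. The sensitivity theorems follow from the linear bound \eqref{lin}. We have not addressed the convergence of the viscosity recovery algorithms of \cite{CHL}, for which see \cite{M}.

\end{document}
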